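\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Algebraic points on products of curves by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berg, Fu, Gazaki, Porzio, Rawson and Vogt proved that a product of two pointed curves over a number field has Zariski dense points of every degree beyond an explicit bound depending on the genera. We give a short, elementary proof with a smaller bound. For each degree in question we write down a rational map of that degree from the product to the plane, and apply Hilbert's irreducibility theorem.
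\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a \defi{nice} (smooth, projective, geometrically connected) variety over a number field $k$. Its \defi{density degree set} $\delta(V/k)$ consists of those $d\geq 1$ such that $V$ has a Zariski dense set of closed points of degree $d$. By work of Viray and Vogt, this set contains every large multiple of the index $\ind(V/k)$, and for a curve of genus $g$ one may take ``large'' to mean at least $2g$ \cite[Propositions B.0.1 and 5.1.1]{VV}.

Berg, Fu, Gazaki, Porzio, Rawson and Vogt found an effective range for a product of two nice curves $C$ and $D$. When both curves have a $k$-point, their main theorem \cite[Theorem 1.1]{BFGPRV} states that\footnote{The term $3g_Cg_D$ is misprinted there as $3g_Dg_D$; compare \cite[Corollary 3.3]{BFGPRV}.}
\begin{equation}\label{eq:old}
\nn_{\geq 2(3g_Cg_D+g_C+g_D)}\subseteq\delta(C\times D/k).
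\end{equation}
We prove the following stronger statement.

\begin{thm}\label{thm:main}
Let $C$ and $D$ be nice curves over $k$, each with a $k$-point, labelled so that $g_C\leq g_D$. Every positive integer $d\geq(2g_C+1)(2g_D+g_C)$ is the degree of a dominant rational map $C\times D\dashrightarrow\pp^2$ defined over $k$. Consequently
\[
\nn_{\geq(2g_C+1)(2g_D+g_C)}\subseteq\delta(C\times D/k).
\]
\end{thm}

This implies \eqref{eq:old}, because
\[
2(3g_Cg_D+g_C+g_D)-(2g_C+1)(2g_D+g_C)=2g_C(g_D-g_C)+g_C\geq0.
\]

The proof of \eqref{eq:old} in \cite{BFGPRV} covers $C\times D$ by fiber products $C\times_{\pp^1}D$ and computes their genus. It then normalizes a singularity of these curves in formal coordinates to find a rational point, and applies the Riemann--Roch theorem and Hilbert's theorem on each normalization. We instead exhibit the map. It is
\[
(x-y,\ x''+x'y')
\]
for functions $x,x',x''$ on $C$ and $y,y'$ on $D$ with prescribed poles, and its degree is found by counting the poles of the second coordinate on a level curve of the first. These level curves are fiber products of the kind used in \cite{BFGPRV}. However, we need no information about their genus, singularities, rational points or geometric irreducibility, and Riemann--Roch is applied only to $C$ and $D$.

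\subsection{Refinements}
Two variants of \eqref{eq:old} are also proved in \cite{BFGPRV}: one involving the gonalities, and one for curves without rational points. For completeness we give short proofs of both. Put
\[
N(m,n)=2\big((m-1)(n-1)+mg_D+ng_C\big).
\]

\begin{thm}[{\cite[Corollary 3.3, Proposition 3.6]{BFGPRV}}]\label{thm:variants}
Let $C$ and $D$ be nice curves over $k$ of positive genus.
\begin{enumerate}
\item If both have a $k$-point, then $\nn_{\geq N(\gon C,\gon D)}\subseteq\delta(C\times D/k)$.
\item Let $Z\subset C\times D$ be a finite set of closed points whose degrees have sum $e$ and greatest common divisor $\ind(C\times D/k)$. Then $\delta(C\times D/k)$ contains every multiple of $\ind(C\times D/k)$ that is at least
\[
N\big(\max(2g_C,2g_C-2+e),\ \max(2g_D,2g_D-2+e)\big).
\]
\end{enumerate}
\end{thm}

In part (2) one may take for $e$ the effective index of \cite[Definition 3.5]{BFGPRV}. For Theorem~\ref{thm:variants} we keep the strategy of \cite{BFGPRV}, but work on a single generic curve and replace the normalization by one substitution. Theorem~\ref{thm:main} does not depend on this.

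\subsection{Related work}
Passing from a map of degree $d$ to points of degree $d$ by Hilbert's theorem is standard; see \cite{VV}. Over $\mathbb{C}$, Chen and Martin \cite[\S1.2]{CM} consider the threshold beyond which every integer is the degree of a rational map $C\times D\dashrightarrow\pp^2$, and show that the gonalities alone do not bound it. The first assertion of Theorem~\ref{thm:main}, whose proof works over any field of characteristic $0$, bounds it in terms of the genera. Adjusting the degree of a map through its base points is a classical device; Lee \cite{Lee} recently used it on products of elliptic curves.

\subsection{Outline}
Section~\ref{sec:background} collects standard facts. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:variants} in Section~\ref{sec:variants}.

\subsection{Notation}
The genus of a nice curve $Y$ is $g_Y$, and $(f)_\infty$ is the pole divisor of a function $f$. We write $\nn_{\geq n}$ for the set of positive integers that are at least $n$, and regard $k(C)$ and $k(D)$ as subfields of $k(C\times D)$.

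\section{Background}\label{sec:background}

\subsection{Functions on curves}
Let $Y$ be an integral regular projective curve over a field $K$ of characteristic $0$. Degrees of divisors are taken over $K$. We use the following facts \cite[Chapters 1 and 3]{Sti}.
\begin{enumerate}
\item[(a)] If $f\in K(Y)$ has a pole, then $[K(Y):K(f)]=\deg(f)_\infty$. Pulling back along a finite map of degree $n$ multiplies the degree of a divisor by $n$.
\item[(b)] If $Y$ is nice, every effective divisor of degree at least $2g_Y$ is the pole divisor of a function. (It is basepoint free by Riemann--Roch, and $K$ is infinite.)
\item[(c)] If $Y$ is nice and $P\in Y(K)$, call $n\geq0$ a \defi{nongap} at $P$ if $nP$ is the pole divisor of a nonzero function, and a \defi{gap} otherwise. The nongaps include $0$ and are closed under addition. There are exactly $g_Y$ gaps, and $1$ is a gap if $g_Y\geq1$.
\end{enumerate}

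\subsection{Maps to the plane}

\begin{lemma}\label{lem:hilbert}
If a nice surface $V/k$ has a dominant rational map to $\pp^2_k$ of degree $d$, then $d\in\delta(V/k)$.
\end{lemma}

\begin{proof}
Any nonempty open subset of $V$ contains a nonempty open $U$ that is finite \'etale of degree $d$ over an open $W\subseteq\pp^2_k$. Since $U$ is integral, Hilbert's irreducibility theorem \cite[Chapter 3]{Ser} provides a point of $W(k)$ whose fiber in $U$ is integral. That fiber is a closed point of degree $d$.
\end{proof}

To compute degrees we fix one coordinate. Given nonconstant $x\in k(C)$ and $y\in k(D)$, put
\[
t=x-y,\qquad K=k(t),
\]
and let $X$ be the regular projective curve over $K$ with function field $k(C\times D)$. The subfields $K(C)=k(C)(y)$ and $K(D)=k(D)(x)$ give maps
\begin{equation}\label{eq:proj}
X\to C_K\ \text{ of degree }\deg y,\qquad X\to D_K\ \text{ of degree }\deg x.
\end{equation}
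By (a), if the pole divisor of $z\in k(C\times D)$ on $X$ has degree $d>0$, then $(t,z)\colon C\times D\dashrightarrow\pp^2$ is dominant of degree $d$.

\section{Asymptotic results for pointed curves}\label{sec:main}

Fix $P\in C(k)$ and $Q\in D(k)$.

\subsection{The construction}

\begin{prop}\label{prop:map}
Suppose that $g_D\geq1$, and that $a\geq1$, $c-a-1$ and $c$ are nongaps at $P$. Put $b=2g_D+a-1$. Then every integer $d>bc$ is the degree of a dominant rational map $C\times D\dashrightarrow\pp^2$ over $k$.
\end{prop}

\begin{proof}
Write $d=bc+aj-r$ with $j\geq1$ and $0\leq r<a$. As $b-r\geq2g_D$, some function on $D$ has pole divisor $(b-r)Q$. Its zero divisor $E$ has degree $b-r$ and avoids $Q$. By hypothesis and by (b), there are nonzero functions $x,x',x''$ on $C$ and $y,y'$ on $D$ with
\begin{gather*}
(x)_\infty=aP,\qquad (x')_\infty=(c-a-1)P,\qquad (x'')_\infty=cP,\\
(y)_\infty=E+rQ,\qquad (y')_\infty=E+(r+j)Q.
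\end{gather*}
We show that $z=x''+x'y'$ has $d$ poles on the curve $X$ attached to $t=x-y$.

Let $\tP,\tQ,\tE$ be the pullbacks of $P,Q,E$ to $X$. By \eqref{eq:proj}, $\deg\tP=b$ and $\deg\tQ=a$. On $X$ the functions $x$ and $y$ differ by a constant, so they have the same pole divisor:
\begin{equation}\label{eq:key}
a\tP=\tE+r\tQ.
\end{equation}

No zero cancels a pole in the product $x'y'$. Indeed, neither factor vanishes at a point of $\tP$, by \eqref{eq:key}. The only other possible poles are the points of $\tQ$ when $r=0$. There $y'$ has a pole, and $x=t+y(Q)$ is transcendental over $k$, so $x'$ does not vanish. Adding the pole divisors of $x'$ and $y'$ and using \eqref{eq:key}, we find that on $X$
\[
(x'y')_\infty=(c-1)\tP+j\tQ,\qquad\text{while}\qquad (x'')_\infty=(c-1)\tP+\tP.
\]
Away from $\tQ$, the term $x''$ has the larger pole at each point of $\tP$. At a point of $\tQ$, the multiplicity of $\tP$ is $r/a$ times that of $\tQ$, by \eqref{eq:key}. Since $r/a<j$, the term $x'y'$ has the larger pole there. Hence
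\[
(z)_\infty=c\tP+\Big(j-\frac ra\Big)\tQ,
\]
which has degree $bc+aj-r=d$. So $(t,z)$ is the required map.
\end{proof}

\subsection{Choosing the nongaps}

\begin{lemma}\label{lem:gaps}
Suppose that $g_C\geq1$. There are integers $a,c$ with $2\leq a\leq g_C+1$ and $c\leq2g_C+1$ such that $a$, $c-a-1$ and $c$ are nongaps at $P$.
\end{lemma}

\begin{proof}
Let $a$ be the least positive nongap. Then $2\leq a\leq g_C+1$, and exactly $g_C-a+1$ gaps exceed $a$. Let $c$ be least such that $c-a-1$ and $c$ are both nongaps.

One of $c-a,\dots,c-1$ is congruent to $1$ modulo $a$; call it $n$. It is a gap: either $n=1$, or $n-a-1$ is a nonnegative multiple of $a$ and the minimality of $c$ applies. So at most $g_C-1$ gaps are smaller than $c-a$.

By minimality again, for each $i$ with $0\leq i<c-a-1$, either $i$ or $i+a+1$ is a gap. The first happens at most $g_C-1$ times and the second at most $g_C-a+1$ times. Thus $c-a-1\leq2g_C-a$.
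\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g_C=0$, then $C\simeq\pp^1$ and we take the product of the identity with a map $D\to\pp^1$ of degree $d$, which exists by (b). Let $g_C\geq1$. If $d=(2g_C+1)(2g_D+g_C)$, take the product of maps $C\to\pp^1$ and $D\to\pp^1$ of degrees $2g_C+1$ and $2g_D+g_C$. If $d$ is larger, then $d>c(2g_D+a-1)$ for the integers $a,c$ of Lemma~\ref{lem:gaps}, and Proposition~\ref{prop:map} applies. Density follows from Lemma~\ref{lem:hilbert}.
\end{proof}

\begin{example}
Let $C$ and $D$ be the elliptic curves $v_i^2=u_i^3+A_iu_i+B_i$ for $i=1,2$, with $B_2\neq0$. Here $a=2$, $b=c=3$ and $x'=1$. Taking $j=1$, $r=0$, and $E$ the zero divisor of $v_2$, we see that
\[
\Big(u_1-\frac1{v_2},\ v_1+\frac{u_2^2}{v_2}\Big)\colon C\times D\dashrightarrow\pp^2
\]
has degree $11$.
\end{example}

\begin{remark}
In Proposition~\ref{prop:map}, the number $2g_D$ can be replaced by any $n\geq1$ such that all integers from $n$ on are nongaps at $Q$. The functions $y,y'$ still exist, because $E+iQ\sim(b-r+i)Q$ is basepoint free for $i\geq0$. If neither $P$ nor $Q$ is a Weierstrass point, we may take $a=g_C+1$, $c=g_C+2$ and $n=g_D+1$. Then $\delta(C\times D/k)$ contains every $d>(g_C+2)(g_C+g_D+1)$.
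\end{remark}

\section{Gonality and the general case}\label{sec:variants}

Let $x,y,t,K,X$ be as in Section~\ref{sec:background}, and let $L/k$ be a finite extension. Call $(P,Q)\in(C\times D)(L)$ \defi{matched} if $x$ has a pole at $P$, $y$ has a pole at $Q$, and their leading coefficients agree for some choice of local parameters over $L$. A pair of poles is matched as soon as one of them is simple, or $L$ is large enough, since we may rescale a parameter. The next lemma takes the place of \cite[Lemma 3.2]{BFGPRV}.

\begin{lemma}\label{lem:branch}
If there is a matched point over $L$, then $X$ has a point over $L(t)$.
\end{lemma}

\begin{proof}
Extracting roots of power series with constant term $1$, we find formal parameters $u$ at $P$ and $v$ at $Q$ with $x=\lambda u^{-\alpha}$ and $y=\lambda v^{-\beta}$, where $\lambda\in L^\times$ and $\alpha,\beta\geq1$. The substitution
\[
u=s^\beta,\qquad v=s^\alpha\big(1-\lambda^{-1}ts^{\alpha\beta}\big)^{-1/\beta}
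\]
defines a point of $C\times D$ over $L(t)((s))$ at which $x=\lambda s^{-\alpha\beta}$ and $x-y=t$. These values are algebraically independent over $k$, so we obtain a $K$-embedding of $k(C\times D)$ in $L(t)((s))$. Since $X$ is proper, the resulting point of $X$ specializes at $s=0$ to a point over $L(t)$.
\end{proof}

\begin{prop}\label{prop:generic}
Suppose that there are matched points over $L_1,\dots,L_q$. Then $\delta(C\times D/k)$ contains every positive multiple $d$ of $\gcd_i[L_i:k]$ with $d\geq N(\deg x,\deg y)$.
\end{prop}

\begin{proof}
The curve $X_{\bar k(t)}$ is connected, with function field $\bar k(C\times D)$, and it has a rational point by Lemma~\ref{lem:branch}. So $X$ is nice over $K$. Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} says that a nice curve whose function field is the compositum of subfields of genera $g_1,g_2$ and indices $n_1,n_2$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. Applied to \eqref{eq:proj}, it gives $2g_X\leq N(\deg x,\deg y)\leq d$.

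By Lemma~\ref{lem:branch}, $X$ has a divisor of degree $d$, and by Riemann--Roch we may take it to be effective. By (b) it is the pole divisor of a function $z$. Now apply Lemma~\ref{lem:hilbert} to $(t,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
(1) Let $x$ and $y$ realize the gonalities. After M\"obius transformations over $k$, they have poles with leading coefficient $1$ at the given $k$-points. Apply Proposition~\ref{prop:generic}.

(2) Let $Z_C$ be the reduced image of $Z$ in $C$. If $\deg Z_C\geq2$, choose an effective canonical divisor $W$ disjoint from $Z_C$, which is possible as the canonical system is basepoint free. By (b), choose $x$ with pole divisor $Z_C+W$. If $\deg Z_C=1$, choose $x$ with pole divisor $2g_CZ_C$. In either case $\deg x\leq\max(2g_C,2g_C-2+e)$. Choose $y$ on $D$ in the same way.

If $\deg Z_C\geq2$ or $\deg Z_D\geq2$, then at each point of $Z$ one of the two poles is simple, so the point is matched over its residue field. Otherwise $Z$ is a single $k$-point, which becomes matched after scaling $y$. As $N(m,n)$ is increasing in $m$ and $n$, Proposition~\ref{prop:generic} completes the proof.
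\end{proof}

\end{document}
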